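\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Width and Shape of the Crossovers in Scale-Free Networks on Geographical Space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Morita's geographical network, with $N$ vertices and mean degree $2m$, changes its behavior when the fitness exponent $\gamma$ passes 2 and 3. We resolve both crossovers. In dimension $d\ge2$ and for $m$ above a constant, we prove bounds on the typical shortest path length that are uniform in $\gamma$, $m$ and $N$. The small world ends at $(\gamma-3)\ln(N/m)=2\ln m+O(1)$. Beyond this point the path length grows with a continuously varying exponent, and for fixed $\gamma>3$ the prefactor of $N^{1/d}$ has an essential singularity at $\gamma=3$. For growing $m$ we obtain the scaling functions exactly.
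\end{abstract}

\maketitle

Shortest paths in a complex network are governed by its hubs, and hence by the exponent $\gamma$ of the degree distribution. In random networks without geometry, the typical path length is of order $\ln\ln N$ for $2<\gamma<3$, $\ln N/\ln\ln N$ at $\gamma=3$, and $\ln N$ for $\gamma>3$ \cite{chunglu,cohen}. Logarithmic corrections and cutoffs in the degree distribution give intermediate behavior \cite{dmm,hk}.

The change at $\gamma=3$ is much larger in a network embedded in space. Morita \cite{morita} introduced a static model in which fitness and location decide the links, and found crossovers at $\gamma=2$ and $\gamma=3$. For $\gamma>3$ his simulations suggested a path length $N^\mu$ with $\mu$ slightly below $1/d$. For $\gamma>2$ the model is a threshold geometric inhomogeneous random graph \cite{girg}, closely related to scale-free percolation \cite{dhh}. Three regimes are now known for these models. For $2<\gamma<3$ the average distance is $(2+o(1))\ln\ln N/|\ln(\gamma-2)|$ \cite{bkl}. At $\gamma=3$ the diameter is $O(\ln N)$ at high density \cite{ms,blr}, and a logarithmic lower bound holds in scale-free percolation \cite{cdk}. For $\gamma>3$ the graph distance is at least linear in the spatial distance \cite{luchtrath,cdk}, and is linear at high density. All these results hold at fixed $\gamma$, with constants that depend on $\gamma$. They do not say where the change takes place in a finite network, or what happens during it. A related interpolation problem was posed in Ref.~\cite{kl}.

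Here we give bounds that hold uniformly through $\gamma=3$. We find that the small-world regime ends when the single parameter $m_*=m(N/m)^{-(\gamma-3)/2}$ falls to order one, and we compute the path length on both sides. Two of the tools come from earlier work. Routing through a hierarchy of boxes is due to Refs.~\cite{ms,blr}, and we combine it with a parity argument in the manner of Tim\'ar \cite{timar}. The polynomial lower bound adapts Berger's renormalization \cite{berger,luchtrath}. To obtain uniform bounds, we let the jumps and the renormalization scales depend on a running coupling. We also give an elementary calculation of the crossover at $\gamma=2$.

We recall the model of Ref.~\cite{morita}. Vertex $i=1,\dots,N$ has fitness $a_i=(N/i)^{1/(\gamma-1)}$. The locations $\x_i$ are independent and uniform on the unit $d$-dimensional torus with the maximum norm. Two vertices are linked if
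\begin{equation}
(2|\x_i-\x_j|)^d<\theta a_ia_j ,
\end{equation}
where $\theta$ is chosen to give $mN$ links. For a deterministic $\theta$, the link probability is $\min(\theta a_ia_j,1)$. Links are then pairwise independent by translation invariance, so the variance of any count of links is at most its mean.

We begin with the degree distribution near $\gamma=2$. Fix $m$ and let $(\gamma-2)\ln N\to\chi\in\mathbb R$. Put $u_i=\ln(N/i)/\ln N$ and try $\theta=b/(N\ln^2N)$. Uniformly in $i$ and $j$,
\begin{equation}
\theta a_ia_j=\frac{Nb\,e^{-\chi(u_i+u_j)+o(1)}}{ij\ln^2N}=N^{u_i+u_j-1+o(1)} .
\end{equation}
The weights $1/(i\ln N)$ at the points $u_i$ converge to Lebesgue measure on $[0,1]$. For $\eta>0$, only $o(N)$ pairs have $u_i+u_j>1+\eta$, and the pairs with $|u_i+u_j-1|\le\eta$ carry $O(\eta N)$ links on average. By Chebyshev's inequality, the empirical measure of $(u_i,u_j)$ over oriented links, divided by $N$, converges to the density $be^{-\chi(u+u')}$ on $u+u'<1$. Monotonicity in $\theta$ then shows that the actual $b$ converges to the value that gives total mass $2m$.

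If $\eta\le u_i\le1-\eta$, the mean degree of $i$ lies between $\theta a_i(N-1)$ and $\theta a_i\sum_ja_j$, so it is $N^{u_i+o(1)}$. Given $\x_i$, its links are independent, and Chernoff's bound shows that all these degrees concentrate. Hence, if $k$ is the degree at a random end of a random link, $\ln k/\ln N$ converges in law to the density
\begin{equation}
p_\chi(u)=\frac{\chi\,(e^{-\chi u}-e^{-\chi})}{1-(1+\chi)e^{-\chi}}\qquad(0\le u\le1),
\label{two}
\end{equation}
with $p_0(u)=2(1-u)$. This density becomes flat as $\chi\to-\infty$, which corresponds to $P(k)\sim k^{-2}$. For large positive $\chi$ it behaves as $e^{-\chi u}=k^{2-\gamma}$, which corresponds to $P(k)\sim k^{-\gamma}$. Thus Eq.~(\ref{two}) joins the two laws of Ref.~\cite{morita}.

We now turn to the path length. From here on, $d\ge2$ and $\gamma$ lies in a fixed compact interval $I\subset(2,\infty)$. Positive constants $c,C$ depend only on $d$ and $I$, while $K$ may also depend on an error probability $\delta$. We write $t_v=\ln a_v$ and
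\begin{equation}
\ep=\gamma-3,\quad \lambda(t)=me^{-\ep t},\quad T=\tfrac12\ln(N/m).
\end{equation}
Up to a constant, the running coupling $\lambda(t)$ counts the neighbors of comparable fitness of a vertex with fitness $e^t$. Links between such vertices span the torus when $t\simeq T$, and $m_*=\lambda(T)$.

Let $A$ be a large constant and $m\ge A^2$. Let $\tau$ be the largest $t\le T$ with $\lambda(t)\ge A$. With $w(t)=\ln\lambda(t)$, define
\begin{gather}
F=\frac{2}{\ln(\gamma-2)}\ln\frac{\ln m}{\ln\lambda(\tau)},\qquad
\cE=\int_0^\tau\frac{\ln w}{w^2}\,dt ,\\
\Lambda=e^{2(T-\tau)/d}=
\begin{cases}1&(m_*\ge A)\\ (A/m_*)^{2/(d\ep)}&(m_*<A).\end{cases}
\end{gather}
At $\gamma=3$ we take the limit $F=\ln(N/m)/\ln m$. Let $D$ be the length of a shortest path between two distinct uniformly chosen vertices $U$ and $V$.

\medskip\noindent\textbf{Theorem.} \emph{There are $A$ and $C$, depending only on $d$ and $I$, with the following property. For each $\delta>0$ there are $K$ and $N_0$ such that, for all $N\ge N_0$, $\gamma\in I$ and $A^2\le m\le\sqrt N$, with probability at least $1-\delta$,}
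\begin{align}
D&\ge\max(F/2,\,F-C\cE)-K,\label{low1}\\
D&\ge K^{-1}(Am_*)^{-2/(d\ep)}\quad\text{if }\ep>0,\label{low2}\\
D&\le F+K(\cE+\Lambda)\quad\text{if }D<\infty.\label{up}
\end{align}
\emph{Moreover, $\Pr(D=\infty)\le2/m+\delta$. The bound} (\ref{low2}) \emph{holds for all $1\le m\le\sqrt N$.}
\medskip

The following consequences come from substitution in these bounds. They hold in probability, for connected pairs.

First let $m\to\infty$ with $\ln m=o(\ln N)$, and let $\ep\ln N/(2\ln m)\to s\in\mathbb R$. Then $m_*=m^{1-s+o(1)}$, and
\begin{align}
\frac{D\ln m}{\ln N}&\to-\frac{\ln(1-s)}{s}&&(s<1),\label{f1}\\
\frac{\ln D}{\ln N}&\to\frac1d\Big(1-\frac1s\Big)&&(s>1),\label{f2}
\end{align}
where the first limit is 1 at $s=0$. For Eq.~(\ref{f1}) we used $\cE/F\le C\max_{[0,\tau]}(\ln w/w)\to0$.

Next fix $m\ge A^2$ and let $\ep\ln N\to\chi$. If $\chi<2\ln(m/A)$, then $D$ is of order $\ln N$. If $\chi>2\ln(Am)$, then $N^{\mu_--o(1)}\le D\le N^{\mu_++o(1)}$, where
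\begin{equation}
\mu_\pm=\frac1d\Big(1-\frac{2\ln m\mp2\ln A}{\chi}\Big)\in(0,1/d).
\label{mu}
\end{equation}
The window therefore contains a polynomial regime with exponent strictly below $1/d$.

Below the window, let $\gamma\to3$ with $(3-\gamma)\ln N\to\infty$ and $m$ fixed. Then $\cE=O(1/|\ep|)$, and
\begin{equation}
D=(1+o(1))\,\frac{2\ln[(3-\gamma)\ln N]}{3-\gamma}.
\end{equation}
Above the window, for fixed $\gamma>3$ and large $N$, with probability at least $1-\delta$,
\begin{equation}
K^{-1}(Am)^{-\frac{2}{d\ep}}\le\frac{D}{(N/m)^{1/d}}\le K\Big(\frac mA\Big)^{-\frac{2}{d\ep}} .
\label{ess}
\end{equation}
Since $K$ does not depend on $\gamma$, the prefactor vanishes as $\exp[-2(\ln m+O(1))/(d(\gamma-3))]$ when $\gamma\downarrow3$.

To prove the theorem, we first fix the threshold. It suffices to bound each failure probability by a fixed multiple of $\delta$. For $t\ge0$,
\begin{equation}
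\#\{v:t_v>t\}\le Ne^{-(2+\ep)t},\quad
\sum_{t_v\ge t}a_v\le CNe^{-(1+\ep)t}.
\label{count}
\end{equation}
For $\theta\le1$, the mean number of links lies between $\theta\binom N2$ and $C\theta N^2$. By Chebyshev's inequality, with probability tending to one,
\begin{equation}
\theta_-:=cm/N\le\theta\le\theta_+:=5m/N.
\end{equation}
Put $y_\pm(t)=\frac12(\theta_\pm e^{2t})^{1/d}$, which is of order $e^{-2(T-t)/d}$. At threshold $\theta_\pm$, vertices with log-fitnesses $t$ and $t'$ are linked when their distance is less than
\begin{equation}
\sqrt{y_\pm(t)y_\pm(t')}=y_\pm\big((t+t')/2\big).
\end{equation}
We prove the lower bounds at $\theta_+$ and construct paths at $\theta_-$.

We shall also use the clock
\begin{equation}
\Phi(t)=\frac{\ep}{\ln(1+\ep)}\int_0^t\frac{dt'}{w(t')},\qquad F=2\Phi(\tau),
\end{equation}
where the prefactor is 1 at $\ep=0$. The step $t^+=t+w(t)/(1+\ep)$ gives $w(t^+)=w(t)/(1+\ep)$, and therefore
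\begin{equation}
\Phi(t^+)=\Phi(t)+1 .
\label{clock}
\end{equation}

We first derive Eq.~(\ref{low1}) by bounding the fitness that a path can reach in $k$ steps. Put
\[
r(t,t')=\frac{y_+((t+t')/2)}{1-e^{-2/d}},\qquad
f(t)=\frac{t+\ln(C_1m)}{1+\ep},
\]
with $C_1\ge1$ chosen below. For large $A$ we have $f(t)\ge t+1$ on $[0,\tau]$. Set $\psi_0=t_U$. If $\psi_k\le\tau$, let $\psi_{k+1}$ be the maximum of $f(\psi_k)$ and of all $t_v$ with $|\x_v-\x_U|\le r(\psi_k,t_v)$. If $\psi_k>\tau$, let $\psi_{k+1}=f(\psi_k)$, which again exceeds $\tau$.

As long as $\psi_k\le\tau$, every vertex within $k\ge1$ steps of $U$ has log-fitness at most $\psi_k$ and lies within distance $r(\psi_{k-1},\psi_k)$ of $\x_U$. This follows by induction. Let $v$ be adjacent to such a vertex, and put $z=\max(t_v,\psi_k+1)$. Since $\psi_{k-1}\le z-2$,
\[
|\x_v-\x_U|\le r(\psi_{k-1},\psi_k)+y_+\big((\psi_k+z)/2\big)\le r(\psi_k,z),
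\]
and so $z\le\psi_{k+1}$. For $k=0$ the same calculation applies without the first term.

Condition on $U$, $\x_U$ and $\psi_0,\dots,\psi_k\le\tau$. A vertex with $t_v>\psi_k$ is known only to have missed the earlier, smaller balls. Its chance of lying in the new ball is thus at most the volume of that ball, which is at most $C\theta_+e^{\psi_k}a_v$. By Eq.~(\ref{count}), for $z\ge f(\psi_k)$ the conditional probability of $\psi_{k+1}>z$ is at most $C_1me^{\psi_k-(1+\ep)z}$. This defines $C_1$. Hence $Y_k=(1+\ep)[\psi_{k+1}-f(\psi_k)]\ge0$ has conditional tail at most $e^{-u}$. Solving the recursion gives
\begin{equation}
\psi_n=c_n\psi_0+\sum_{i=1}^nc_i\,[\ln(C_1m)+Y_{n-i}],
\end{equation}
where $c_i=(1+\ep)^{-i}$.

The $Y_k$ have conditional means at most 1 and conditional second moments at most 2. By Chebyshev's inequality for martingales, $\sum c_iY_{n-i}\le2\sum c_i+\max_ic_i/(2\delta)$ with probability at least $1-\delta$. Also $t_U\le\ln(1/\delta)$ with probability at least $1-\delta$. For a large integer $k_0=k_0(\delta)$ we obtain
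\[
\psi_n\le z_n+k_0(1+c_n),\qquad z_n=\ln(e^2C_1m)\sum_{i=1}^nc_i .
\]

Apply Eq.~(\ref{clock}) with $e^2C_1m$ in place of $m$. It shows that $z_k\le\tau$ for
\[
k\le n_1:=\frac{\ep}{\ln(1+\ep)}\int_0^\tau\frac{dt}{w+\ln(e^2C_1)} .
\]
In this range the increments of $z_k$ are at least 1. Take $n=\lfloor n_1\rfloor-3k_0$, which we may assume to be positive. Since $z_{n+k_0}=z_n+c_nz_{k_0}$, we get $\psi_n\le z_{n+2k_0}\le\tau-k_0$. Thus $n$ steps from $U$ cover a distance of at most $Ce^{-2k_0/d}$, and the same holds for $V$. For large $k_0$, this is less than $|\x_U-\x_V|/2$ with probability at least $1-\delta$, and then $D>2n$. For large $A$ we have $2n_1\ge\max(F/2,F-C\cE)$, which gives Eq.~(\ref{low1}).

Next we derive Eq.~(\ref{low2}). Let $\ep>0$, and call $y_v=y_+(t_v)$ the height of $v$. Let $\eta<1$ be a small constant, define $t_0$ by $\lambda(t_0)=\eta$, and set
\begin{gather}
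R_0=y_+(t_0)\le2(m_*/\eta)^{2/(d\ep)},\\
R_k=\ell_kR_{k-1},\qquad \ell_k=100\,e^{\ep k/8}.
\end{gather}
By Eq.~(\ref{count}), for $y\ge R_0$,
\begin{equation}
y^d\,\#\{v:y_v>y\}\le2\eta\,(y/R_0)^{-d\ep/2}.
\label{g}
\end{equation}

We define obstacles recursively, starting with no 0-obstacles. A $k$-obstacle is one of two things. It may be a single vertex with height in $(R_{k-1},R_k]$, which is its root. Or it may be an ordered pair of vertex-disjoint $(k-1)$-obstacles whose roots are within $4R_k$ of each other, rooted at the first root. By induction, a $k$-obstacle lies within $5R_k$ of its root.

Let $q_kR_k^{-d}$ be the mean number of $k$-obstacles. Disjoint sets of vertices have independent locations, and roots are uniformly distributed by translation invariance. Therefore
\[
q_k\le2\eta\,\ell_k^d\,e^{-d\ep(k-1)/2}+8^d\ell_k^{2d}q_{k-1}^2 .
\]
If $q_{k-1}\le\zeta e^{-3d\ep(k-1)/8}$, the right side is at most $C(\eta+\zeta^2)e^{-3d\ep k/8}$. Choosing $\zeta$ small, and then $\eta$ small, we get
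\begin{equation}
q_k\le\zeta e^{-3d\ep k/8}\qquad(k\ge0).
\label{q}
\end{equation}

Consider a path whose heights are at most $R_k$ and which meets no $k$-obstacle. We claim that if its ends are a distance $\Delta$ apart, then
\begin{equation}
\text{number of links}\ \ge\ \beta_k(\Delta-2R_k),
\label{speed}
\end{equation}
where $\beta_0=1/R_0$ and $\beta_k=\beta_{k-1}(1-26/\ell_k)/(1+1/\ell_k)$.

The case $k=0$ is immediate. For $k\ge1$, all heights and link lengths on the path are at most $R_{k-1}$. Cut the path into successive segments, each ending when it first reaches distance $R_k$ from its own start. There are at least $(\Delta-R_k)/(R_k+R_{k-1})$ complete segments. Two $(k-1)$-obstacles that meet one segment must share a vertex, since otherwise they form a $k$-obstacle that meets the path. So the vertices of the segment that belong to $(k-1)$-obstacles are within $20R_{k-1}$ of each other. Delete the stretch from the first to the last of these vertices, together with the two adjoining links. At most two pieces remain, with total displacement at least $R_k-22R_{k-1}$. By induction they have at least $\beta_{k-1}(R_k-26R_{k-1})$ links. This proves the claim.

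Since $\beta_k\ge\beta_{k-1}e^{-40/\ell_k}$ and $\sum_k40/\ell_k\le4/\ep$, we have
\begin{equation}
\beta_k\ge e^{-4/\ep}/R_0\ge\tfrac12(Am_*)^{-2/(d\ep)},
\label{beta}
\end{equation}
provided that $A\ge e^{2d}/\eta$.

We apply this to an annulus around $U$. For $r\ge20R_0$, let $k=k(r)$ be the largest index with $20R_k\le r$. A blocker for $r$ is either a $k$-obstacle that meets $\{r\le|\x-\x_U|\le3r\}$, or a vertex $v\ne U$ with
\[
y_v>R_k,\qquad|\x_v-\x_U|\le4\sqrt{r\max(r,y_v)} .
\]
Suppose that there is no blocker, that $y_U\le R_k$, and that $|\x_U-\x_V|>3r$. Along a path from $U$ to $V$, all heights are at most $R_k$ up to and including the first vertex beyond distance $3r$, because the first higher vertex would be a blocker. The path crosses the annulus, so Eq.~(\ref{speed}) gives $D\ge\beta_kr$.

It remains to find a radius with no blocker. By Eq.~(\ref{q}), the mean number of obstacle blockers is at most $C\ell_{k+1}^dq_k\le C\zeta$. By Eq.~(\ref{g}), vertex blockers contribute at most $C\eta$ for $y_v\le r$, and at most $C\eta2^{-id/2}$ for $2^ir<y_v\le2^{i+1}r$. For small $\zeta$ and $\eta$ the total is at most $1/2$.

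Let $M\ge16$. The obstacle blockers lie in the shell $rM^{-1/2}<|\x-\x_U|\le rM^{1/2}$. The mean number of vertex blockers outside this shell is at most $CM^{-d/2}$, since those beyond it have $y_v>rM/16$. The shells for $r=M^{-1},\dots,M^{-n}$ are disjoint, so blockers in different shells use different vertices and the mean numbers multiply. The probability that all $n$ radii have blockers is thus at most $2^{-n}+CnM^{-d/2}$. We choose $n$ and then $M$ so that this probability and $\Pr(|\x_U-\x_V|\le3/M)$ are below $\delta$.

Finally, choose $k_1$ with $100^{-k_1}\le\delta$, so that $\Pr(y_U>R_{k_1})\le\delta$. If $M^{-n}\ge20R_{k_1}$, then Eq.~(\ref{low2}) follows from Eq.~(\ref{beta}). Otherwise $1/R_0\le K$, and Eq.~(\ref{low2}) follows from Eq.~(\ref{beta}) and $D\ge1$.

We now construct the paths for Eq.~(\ref{up}). Put $h=(d/2)\ln2$, so that $y_-(t+h)=2y_-(t)$. Class $j$ consists of the vertices other than $U,V$ with $jh\le t_v<(j+1)h$. Cut the torus open into a cube. The boxes of level $j$ are the dyadic cubes whose side $b_j$ lies in $(y_-(jh)/8,\,y_-(jh)/4]$. We use the levels $0\le j\le J$, where $J$ is the largest index with $Jh\le\tau$ and $1/b_J\ge K_0$, for a large $K_0=K_0(\delta)$. Then $1/b_J\le K\Lambda$.

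Two boxes are adjacent if their closures meet and their levels differ by at most one. This defines a graph $H$ of bounded degree. The members of a level-$j$ box are the class-$j$ vertices in it. Members of equal or adjacent boxes are linked. A box with no members is called empty, and a cluster is a connected component of the empty boxes.

Write $\lambda_Q=\lambda(jh)\ge A$ for a box $Q$ of level $j$. Class $j$ has at least $cNe^{-(2+\ep)jh}$ vertices, so $Q$ has at least $c\lambda_Q$ members on average. For any set $X$ of boxes,
\begin{equation}
\Pr(X\text{ is empty})\le\pi(X):=\exp\Big(-c\sum_{Q\in X}\lambda_Q\Big).
\end{equation}
Call a connected set $X$ close to $Q$ if $\mathrm{dist}_H(Q,X)<2|X|$. Call $Q$ safe if no empty connected set is close to it. There are at most $C^n$ close sets of size $n$. Each contains a box $Q'$ with $\lambda_{Q'}\ge C^{-n}\lambda_Q$, so it has $\pi(X)\le e^{-cAn/2}C^n/\lambda_Q$. For large $A$,
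\begin{equation}
\sum_{X\text{ close to }Q,\ |X|\ge n}\pi(X)\le e^{-cAn}/\lambda_Q .
\label{peierls}
\end{equation}
In particular, $Q$ is unsafe with probability at most $1/\lambda_Q$, and cluster sizes have exponential tails. Also $\sum_jb_j^{-d}e^{-cA/b_j}\le\delta$ for large $K_0$. We may therefore assume that every cluster $X$, with highest level $j$, has $|X|<1/b_j$.

No such cluster separates two safe boxes in $H$. To see this, let $n=|X|$. The level-$j$ ancestors of the boxes of $X$ are connected. So $X$ lies in a rectangular block $S$ of level-$j$ boxes whose sides have at most $n<1/b_j$ boxes. Since $d\ge2$, the level-0 boxes outside $S$ form a connected set. Any box not contained in $S$ can descend to this set through boxes not contained in $S$. A box on a level not used by $X$ can first leave $S$ within its own level. Any remaining box is within $2n-2$ steps of $X$, by going up to level $j$ and across $S$, and so it is unsafe.

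For a walk $\Gamma$ in $H$, let $W(\Gamma)$ consist of its boxes, the clusters that meet it, and the neighbors of these clusters. By Eq.~(\ref{peierls}),
\begin{equation}
\langle|W(\Gamma)|^2\rangle^{1/2}\le C|\Gamma|.
\label{W}
\end{equation}
We claim that \emph{if both ends of $\Gamma$ are safe, they are joined by nonempty boxes inside $W(\Gamma)$.}

First note that every closed walk in $H$ is a sum of triangles modulo 2. Indeed, replacing a box of lowest level by its parent changes the walk by triangles. Repeating this moves the walk to level $J$, which is a grid with all diagonals on a cube.

Let $G$ be the set of boxes reached from the first end through nonempty boxes of $W(\Gamma)$. For a cluster $X$ that meets $\Gamma$, let $E_X$ be the set of edges between $G$ and $X$. In a triangle that meets $X$, the boxes outside $X$ are nonempty, belong to $W(\Gamma)$, and are all in $G$ or all outside $G$. So every triangle, and hence every closed walk, uses $E_X$ an even number of times. Closing $\Gamma$ by a path that avoids $X$ shows that $\Gamma$ itself uses $E_X$ an even number of times. Every edge of $\Gamma$ between $G$ and its complement belongs to exactly one $E_X$. Thus $\Gamma$ crosses the boundary of $G$ an even number of times, and its other end is in $G$. This proves the claim.

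We next climb the hierarchy in long jumps. Fix a level-0 box $Q_0$ with ancestors $Q_j$. Starting at $j=0$, pass from level $j$ to
\begin{equation}
j'=\min\Big(J,\ j+\Big\lfloor\frac{w-2\ln w}{(1+\ep)h}\Big\rfloor\Big),\quad w=w(jh).
\end{equation}
A class-$j'$ vertex in $Q_{\lfloor(j+j')/2\rfloor}$ is a member of $Q_{j'}$, and it is linked to every member of $Q_j$. The mean number of such vertices is at least
\[
c\lambda(jh)\,e^{-(1+\ep)(j'-j)h}\ge cw^2 .
\]
Call the jump regular if such a vertex exists and both $Q_j$ and $Q_{j'}$ are safe. Throughout the jump, $w(t)$ is within a constant factor of $w$. So the jump is irregular with probability at most $Ce^{-cw}$, and it spans at most $Cw$ levels.

By Eq.~(\ref{clock}), each jump except the last advances $\Phi$ by at least $1-C\ln w/w$. It also covers a part of the integral $\cE$ of size at least $c\ln w/w$. Hence there are at most $\Phi(\tau)+C\cE+1$ jumps, and the sum of $1/w$ over the jumps is at most $C(\cE+1)$.

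Given two level-0 boxes $Q_0$ and $Q_0'$, join their columns by a shortest walk at level $J$, and count this walk as one irregular piece. Let $Z$ be the sum of $|W|$ over all irregular pieces. By Eq.~(\ref{W}) and the Cauchy--Schwarz inequality, a jump contributes at most $Cwe^{-cw}\le C/w$ to the mean of $Z$. Thus
\begin{equation}
\langle Z\rangle\le C(\cE+1+1/b_J)\le K(\cE+\Lambda).
\label{Z}
\end{equation}
If $Q_0$ and $Q_0'$ are safe, every maximal run of irregular pieces has safe ends, and the claim lets us cross it inside $W$. Each regular jump costs one link. So any member of $Q_0$ is joined to any member of $Q_0'$ by at most
\begin{equation}
F+C\cE+2+Z
\label{route}
\end{equation}
links.

The vertices $U$ and $V$ are linked to the members of the level-0 boxes that contain them. These two boxes are safe with probability at least $1-2/m$. This proves the bound on $\Pr(D=\infty)$. With Markov's inequality, it also proves Eq.~(\ref{up}) for $m\ge1/\delta$.

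For $m<1/\delta$ we must attach $U$ and $V$ to safe boxes. Measure lengths in units of $b_0$. For every $\theta\in[\theta_-,\theta_+]$, fitnesses $a$ and $a'$ give a link at distance below $4(aa')^{1/d}$, and no link beyond $C(aa')^{1/d}$. Let $\rho$ be large and $M=\rho^p$, where $p$ is a large constant depending only on $d$ and $I$. Call a vertex heavy if its fitness exceeds $\rho^d$, and light otherwise. Let $B$ and $B'$ be the balls of radii $M$ and $2M$ about $\x_U$. We let $N\to\infty$ and then $\rho\to\infty$. With probability tending to one, $U$ is light, $V\notin B'$, and $B'$ contains at most $M^{2d}$ vertices. The following three statements also hold with probability tending to one.

(i) \emph{Every point of $B'$ is within $\rho$ of a safe level-0 box.} Near each of $CM^d$ grid points, choose $k\ge c\sqrt\rho$ level-0 boxes at mutual distances at least $\sqrt\rho$. Their distances in $H$ are at least $c\ln\rho$. Sets of size less than $(c/6)\ln\rho$ that are close to different chosen boxes are disjoint, and $\pi$ is multiplicative on disjoint sets. By Eq.~(\ref{peierls}), all $k$ boxes are unsafe with probability at most $2^{-k}+k\rho^{-cA}$. A union bound proves (i) if $A$ is large compared with $p$.

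(ii) \emph{No vertex outside $B'$ is linked to a light vertex in $B$.} Such a vertex must have fitness $a\ge(M/C\rho)^d$ and lie within $C\rho a^{1/d}$ of $\x_U$. By Eq.~(\ref{count}), the mean number of these vertices is at most $Cm\rho^d(M/\rho)^{-d(\gamma-2)}$. This tends to zero for large $p$.

(iii) \emph{For every $\theta\in[\theta_-,\theta_+]$, if a light path from $U$ leaves $B$, then some light path inside $B$ leads from $U$ to a neighbor of a heavy vertex in $B'$.} Condition on the locations of the light vertices. As $\theta$ varies, their graph in $B'$ takes at most $M^{4d}$ forms. For each form that has a path from $U$ leaving $B$, fix one such path up to its first exit. Its links have length at most $C\rho^2$, so it visits at least $cM/\rho^2$ level-0 boxes. The probability that no heavy vertex falls in these boxes is at most $\exp(-cM\rho^{-2-d(\gamma-1)})\le e^{-\rho}$, for large $p$. A union bound over the forms proves (iii).

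Now suppose that $D<\infty$, and follow a path from $U$ to $V$ until it meets a heavy vertex or leaves $B$. By (ii) and (iii), $U$ is joined inside $B'$ to a heavy vertex, using at most $M^{2d}$ links. By (i), that vertex is linked to a member of a safe level-0 box within $3M$ of $\x_U$. The same holds for $V$. We fix $\rho=\rho(\delta)$. The number of possible pairs of boxes is then at most $K$, and the box variables are independent of $\x_U$ and $\x_V$. Markov's inequality and Eq.~(\ref{Z}) give $Z\le K(\cE+\Lambda)$ for all these pairs with probability at least $1-\delta$. Equation (\ref{route}) completes the proof of the theorem.

In summary, both crossovers of the geographical threshold network take place on the scale $1/\ln N$. Near $\gamma=2$ the degrees follow the family (\ref{two}). Near $\gamma=3$ the network stays small until $(\gamma-3)\ln(N/m)=2\ln m+O(1)$, and the exact scaling functions for growing $m$ are Eqs.~(\ref{f1}) and (\ref{f2}). At fixed $\gamma>3$ the asymptotic exponent is $1/d$, but the essential singularity in Eq.~(\ref{ess}) makes $\ln D/\ln N$ smaller by a term of order $\ln m/[(\gamma-3)\ln N]$. This offers an explanation for the reduced exponent reported in Ref.~\cite{morita}. Our results concern typical pairs, not the mean over all connected pairs. The upper bound needs $m$ above a constant, so it does not cover the value $m=3$ used in the simulations of that paper. For fixed $m$, the exact exponent between $\mu_-$ and $\mu_+$, and the behavior for $1/A\le m_*\le A$, remain open.

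\begin{thebibliography}{99}

\bibitem{chunglu}
F. Chung and L. Lu, Proc. Natl. Acad. Sci. USA {\bf 99}, 15879 (2002).

\bibitem{cohen}
R. Cohen and S. Havlin, Phys. Rev. Lett. {\bf 90}, 058701 (2003).

\bibitem{dmm}
S. Dereich, C. M\"onch, and P. M\"orters, arXiv:1604.00779.

\bibitem{hk}
R. van der Hofstad and J. Komj\'athy, arXiv:1611.03639.

\bibitem{morita}
S. Morita, Phys. Rev. E {\bf 73}, 035104(R) (2006).

\bibitem{girg}
K. Bringmann, R. Keusch, and J. Lengler, Theor. Comput. Sci. {\bf 760}, 35 (2019).

\bibitem{dhh}
M. Deijfen, R. van der Hofstad, and G. Hooghiemstra, arXiv:1103.0208.

\bibitem{bkl}
K. Bringmann, R. Keusch, and J. Lengler, arXiv:1602.05712.

\bibitem{ms}
T. M\"uller and M. Staps, arXiv:1707.09555.

\bibitem{blr}
Z. Benjert, K. Lakis, J. Lengler, and R. R. Ravi, arXiv:2510.12543.

\bibitem{cdk}
S. Chatterjee, P. S. Dey, and D. Kim, arXiv:2612.37068, Corollary 1.12.

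\bibitem{luchtrath}
L. L\"uchtrath, arXiv:2412.12796.

\bibitem{kl}
J. Komj\'athy and B. Lodewijks, arXiv:1803.04897.

\bibitem{timar}
\'A. Tim\'ar, Proc. Amer. Math. Soc. {\bf 141}, 475 (2013).

\bibitem{berger}
N. Berger, arXiv:math/0409021.

\end{thebibliography}

\end{document}
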